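\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Area}{\operatorname{Area}}

\title[Doublings of the equator]{Sharp area asymptotics and position of the necks for eigenvalue-maximizing doublings of the equator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} We consider the largest normalized first Laplace eigenvalue on a surface of genus $n-1$, among the metrics that are invariant under a reflection with $n$ fixed circles. By work of Karpukhin, Kusner, McGrath and Stern, the maximizers are embedded minimal surfaces of $\mathbb S^3$ made of two copies of the equator joined by $n$ necks. We prove that their area is $8\pi-(4\pi e^{2C_{\log}}+o(1))e^{-n/2}$, where $C_{\log}$ is the linear coefficient in the minimal logarithmic energy of $n$ points on $\Sp$. In terms of this energy, we determine the area deficit up to a relative error $O(1/n)$. We also show that the logarithmic energy of the necks exceeds the minimum by at most a constant independent of $n$.

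\section{Introduction}

Let $\Sigma_n$ be the closed orientable surface of genus $n-1$ obtained by doubling a sphere with $n$ holes, and let $\iota$ be the reflection that exchanges its two halves. We study the behaviour for large $n$ of
\begin{equation}\label{def.A}
A_n:=\tfrac12\sup\bigl\{\lambda_1(g)\Area(g)\,:\, g\text{ is a smooth metric on }\Sigma_n,\ \iota^*g=g\bigr\},
\end{equation}
where $\lambda_1$ is the first positive eigenvalue of the Laplacian. Karpukhin, Kusner, McGrath and Stern \cite{KKMS} show that the supremum is attained by an embedded minimal surface of $\mathbb S^3$ of area $A_n<8\pi$. This surface is symmetric with respect to an equator $\Sp$, which it meets along $n$ closed curves, the \emph{necks}. As $n\to\infty$ it converges to the equator counted twice, and the deficit $8\pi-A_n$ is exponentially small.

The variational construction does not say where the necks are, and to our knowledge the exact exponential rate of the deficit was not known. We answer both questions. Let
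\[
\E(x):=\sum_{i\neq j}\log\frac1{|x_i-x_j|},\qquad \E_n:=\min_{x\in(\Sp)^n}\E(x).
\]
B\'etermin and Sandier \cite{BS} prove that there is a constant $C_{\log}$ such that
\begin{equation}\label{BS}
\E_n=\bigl(\tfrac12-\log2\bigr)n^2-\tfrac12n\log n+C_{\log}\,n+o(n).
\end{equation}
Our first result implies that
\begin{equation}\label{rough}
A_n=8\pi-\bigl(4\pi e^{2C_{\log}}+o(1)\bigr)e^{-n/2}.
\end{equation}
Our second result implies that, if one point $z_i$ is chosen on each neck, then
\begin{equation}\label{rough.2}
\E(z)\leq \E_n+C.
\end{equation}
For comparison, Smale's seventh problem \cite{Sm} asks for an efficient construction of points with $\E(z)\leq\E_n+C\log n$. The necks satisfy this inequality without the logarithm. We make no algorithmic claim.

\bigskip

The rate in \eqref{rough} comes from homogenization. The odd eigenfunctions on $\Sigma_n$ solve a Dirichlet problem in a perforated sphere. Well distributed holes of radius $r$ act on it like a constant potential, the ``strange term'' of \cite{CM}, which equals the density of capacity $n/(2\log\frac1r)$. This potential has to reach the first eigenvalue $2$ of the round sphere, which forces $r\gtrsim e^{-n/4+o(n)}$. The even eigenfunctions solve a Neumann problem, and for them the holes cause a loss of order $nr^2$. Since $r$ depends exponentially on the capacity, identifying the prefactor requires a quantitative version of this argument.

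We start from the method of Giunti \cite{G} for convergence rates in perforated domains, which builds on \cite{KM,KV}. There, the homogenization error is reduced to the $H^{-1}$-distance between the strange term and a measure carried by small spheres around the holes. This distance is then estimated cell by cell, using a cancellation in each cell and Poincar\'e's inequality. We use both steps, as explained in Subsection \ref{sub.ideas}.

\bigskip

Doublings of the equator were first constructed by gluing, for highly symmetric arrangements of necks, by Kapouleas \cite{Ka}; see also \cite{KMcG}. Chu and Stern \cite{ChS} relate gluing constructions to a Coulomb-type energy in the positions and sizes of the necks. By minimizing it, they double minimal surfaces of index one in generic three-manifolds. That work contains the electrostatic picture that appears here. Our results concern the global maximizers of \eqref{def.A}, which are not known a priori to come from a gluing construction, and the equator, which has nontrivial Jacobi fields.

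For the first Steklov eigenvalue of surfaces with $k$ boundary components, Karpukhin and Stern \cite{KS} obtain the rate $\log k/k$ in genus zero. They ask for the sharp constant and whether the boundary components solve a point distribution problem \cite[Open Questions 2 and 5]{KS}; see \cite{CO} for numerical and formal results. Statements \eqref{rough} and \eqref{rough.2} settle the corresponding questions for closed doublings. From \cite{KNPS,KS} we borrow the stability argument for Hersch's inequality.

\subsection*{Organization of the paper.} Section \ref{s.main} contains the setting, the statements and an outline of the arguments. The area asymptotics are proved in Section \ref{s.area} and the description of the necks in Section \ref{s.necks}. The estimates on the logarithmic energy used in both sections are collected in Section \ref{s.aux}.

\section{Setting and main results}\label{s.main}

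Let $g$ be an invariant metric on $\Sigma_n$. By Koebe's theorem, one half of $\Sigma_n$ is conformally equivalent to a domain
\[
\Omega=\Sp\setminus\overline H,\qquad H=\bigcup_{i=1}^nD_i,\qquad D_i=B(x_i,r_i),
\]
where the geodesic discs $D_i$ have disjoint closures. Let $\mu$ be $\lambda_1(g)$ times the area measure of $g$ on $\Omega$, extended by zero to $\Sp$. By Hersch's lemma \cite{He}, after a M\"obius transformation we have $\int x\,d\mu=0$. We then call $(\Omega,\mu)$ a \emph{balanced model} of $g$, and we set
\[
L:=\mu(\Omega)=\tfrac12\lambda_1(g)\Area(g),\qquad \delta:=8\pi-L .
\]
The Dirichlet integral is conformally invariant. Even and odd test functions on $\Sigma_n$ therefore give
\begin{align}
\int |v|^2d\mu&\leq\int_\Omega|\nabla v|^2+\frac1L\Bigl|\int v\,d\mu\Bigr|^2&&\text{for }v\in H^1(\Omega),\label{even}\\
\int |v|^2d\mu&\leq\int_\Omega|\nabla v|^2&&\text{for }v\in H^1_0(\Omega).\label{odd}
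\end{align}
Both inequalities extend to vector-valued $v$ by summing over the components.

\subsection*{Notation.} Unless indicated otherwise, integrals and norms refer to the round unit sphere $\Sp\subset\R^3$. We write $d$ for the geodesic distance and $|E|$ for the area of $E$. The symbols $\lesssim$, $\simeq$, $O(\cdot)$ and the constants $c,C$ do not depend on $n$, which is always assumed to be large enough.

The Green function with zero average is
\[
G(x,y):=\log\frac1{|x-y|}+\gamma,\qquad\gamma:=\log2-\tfrac12>0,\qquad -\Delta G(\cdot,y)=2\pi\delta_y-\tfrac12 .
\]
For a measure $\sigma$ we write $G\sigma$ for its potential and
\[
\I(\sigma):=\iint G\,d\sigma\,d\sigma=\frac1{2\pi}\int|\nabla G\sigma|^2 .
\]
By \emph{weights} we mean numbers $a_1,\dots,a_n\geq0$ with $\sum_ia_i=n$. Given weights $a$ and points $x\in(\Sp)^n$, we set
\begin{gather*}
W(x,a):=\sum_{i\neq j}a_ia_jG(x_i,x_j),\qquad V(a):=\sum_i(a_i-1)^2=\sum_ia_i^2-n,\\
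h:=\sum_ja_jG(\cdot,x_j),\qquad h_i:=\sum_{j\neq i}a_jG(\cdot,x_j).
\end{gather*}
Terms with a zero weight are omitted. We write $\mathbf 1=(1,\dots,1)$ and $W_n:=\min_xW(x,\mathbf 1)=\E_n+\gamma n(n-1)$.

Let $\sigma_{x,t}$ be the uniform probability measure on $\partial B(x,t)$ and let $\omega(t):=-\log\cos\frac t2$. Solving the radial equation gives
\begin{equation}\label{circle}
G\sigma_{x,t}(y)=G(x,y)+\omega(t)-\log_+\frac{\tan(t/2)}{\tan(d(x,y)/2)}.
\end{equation}
Applying this identity twice, we obtain
\begin{equation}\label{smear}
\I\Bigl(\sum_ia_i\sigma_{x_i,t}\Bigr)\leq W(x,a)+2\omega(t)n^2+\Bigl(\log\frac1{\sin t}+\gamma\Bigr)\sum_ia_i^2 .
\end{equation}

\subsection{Main results}
We define the radius
\begin{equation}\label{def.eps}
\eps_n:=\exp\Bigl(\frac{\E_n}n-\bigl(\tfrac34-\log2\bigr)n\Bigr),\quad\text{so that}\quad W_n+n\Bigl(\log\frac1{\eps_n}+\gamma\Bigr)=\frac{n^2}4 .
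\end{equation}

\begin{thm}\label{t.area}
As $n\to\infty$,
\[
8\pi-A_n=4\pi n\,\eps_n^2\,\bigl(1+O(1/n)\bigr).
\]
In particular, \eqref{rough} holds.
\end{thm}

\begin{thm}\label{t.necks}
Let $K\geq0$ and let $g$ be an invariant metric on $\Sigma_n$ with $\delta\leq(1+\frac Kn)(8\pi-A_n)$. There are $c,C,n_0>0$, depending only on $K$, such that for $n\geq n_0$ every balanced model of $g$ satisfies:
\begin{itemize}
\item[(a)] $d(x_i,x_j)\geq c\,n^{-1/2}$ for $i\neq j$, and the discs $B(x_i,Cn^{-1/2})$ cover $\Sp$;
\item[(b)] $\E(x)\leq\E_n+C$;
\item[(c)] $\sum_i\log^2(r_i/\eps_n)\leq C$.
\end{itemize}
\end{thm}

The next statement transfers this information to $\mathbb S^3$. It applies to the surfaces of \cite{KKMS}.

\begin{cor}\label{c.necks}
Let $X=(X',X_4):\Sigma_n\to\mathbb S^3\subset\R^3\times\R$ be a minimal immersion with $X\circ\iota=(X',-X_4)$. Assume that the induced metric has $\lambda_1=2$ and area $A_n$. Then, for large $n$ and any balanced model, there is $R\in O(3)$ such that
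\[
|X'-Rx_i|\leq e^{-n/10}\quad\text{on }\partial D_i,\qquad i=1,\dots,n.
\]
Consequently, any points $z_i\in X'(\partial D_i)\subset\Sp$ satisfy (a) and (b) of Theorem \ref{t.necks}.
\end{cor}

\begin{rem}
It is known that
\[
\log2-\tfrac34\leq C_{\log}\leq2\log2+\tfrac12\log\tfrac23+3\log\frac{\sqrt\pi}{\Gamma(1/3)},
\]
see \cite{La,BL} for the lower bound and \cite{BS} for the upper bound. The prefactor in \eqref{rough} thus lies between $11.215$ and $11.244$. The preprint \cite{OA} proves that the upper bound is an equality, as conjectured in \cite{BHS}. With this result,
\[
\lim_{n\to\infty}e^{n/2}(8\pi-A_n)=\frac{128\,\pi^4}{3\,\Gamma(1/3)^6}.
\]
Our proofs do not use \cite{OA}. The existence theorem of \cite{KKMS} is needed only for the geometric interpretation.
\end{rem}

\subsection{Ideas of the proofs}\label{sub.ideas}

Inequality \eqref{even} gives two pieces of information. The measure $\mu$ is exponentially close in $H^{-1}$ to twice the round measure, and $\delta\geq(4-o(1))|H|$. For the sharp factor $4$ we use a test field modelled on the Hashin--Shtrikman bound \cite{HS}, which needs no separation between the holes.

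Inequality \eqref{odd} is treated as in the first step of \cite{G}. If $p$ is a probability measure carried by the holes, then $\I(p)$ is a multiple of the squared $H^{-1}$-distance between $p$ and the uniform measure. We show that \eqref{odd} forces $\I(p)\leq\frac14$, up to an exponentially small error, for the capacitary measure $p$. Conversely, the Dirichlet eigenvalue is at least $2$ if some $p$ with barycentre zero satisfies $\I(p)\leq\frac14-C\|Gp\|_{L^2}^2$. For equal holes with equal charges, the condition $\I(p)=\frac14$ is \eqref{def.eps}.

Two errors remain: the term $\|Gp\|_{L^2}^2$, and the possible gain from unequal charges. Both are controlled by the estimate $\|h\|_{L^2}\lesssim1$ for energy-minimizing configurations. The energy alone would only give $\|h\|_{L^2}\lesssim\sqrt n$. To gain this factor we apply the cellwise argument of \cite{G,KV} to the density of \emph{force}, in place of the density of charge. In equilibrium the total force on each cell vanishes, so Poincar\'e's inequality applies in each cell. The force is related to $h$ by the stress tensor identity, which is familiar from Ward identities for Coulomb gases \cite{AHM}.

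\section{Proof of Theorem \ref{t.area}}\label{s.area}

We use throughout that $n\eps_n^2\simeq e^{-n/2}$, which follows from \eqref{BS}, or from \eqref{Wn} below.

\subsection{Construction of a competitor}
In this subsection $x$ is a minimizer of $\E$. We take $r_i=r:=e^{C_0/n}\eps_n$ for all $i$, with a constant $C_0$ to be fixed. By Lemma \ref{l.sep}, there is $\rho\simeq n^{-1/2}$ such that the discs $B_i:=B(x_i,\rho)$ are disjoint, and $r\ll\rho$. We denote by $\lambda^D$ and $\lambda^N$ the first Dirichlet and the first positive Neumann eigenvalue of $\Omega$ for the round metric.

\begin{lem}\label{l.dir}
If $C_0$ is large enough, then $\lambda^D\geq2$.
\end{lem}

\begin{lem}\label{l.neu}
We have $\displaystyle\frac1{\lambda^N}\leq\frac12\Bigl(1+\frac{|H|}{4\pi}\Bigl(1+\frac Cn\Bigr)\Bigr)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{t.area}, lower bound for $A_n$]
The double of the round metric on $\Omega$ has first eigenvalue $\min\{\lambda^D,\lambda^N\}$ and area $2(4\pi-|H|)$. It has a continuous positive conformal factor with respect to a smooth invariant metric on the Schottky double. It is thus a uniform limit of smooth invariant metrics. By Lemmas \ref{l.dir} and \ref{l.neu},
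\[
A_n\geq(4\pi-|H|)\min\{\lambda^D,\lambda^N\}\geq8\pi-4|H|\Bigl(1+\frac Cn\Bigr)\geq8\pi-4\pi n\eps_n^2\Bigl(1+\frac Cn\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.dir}]
The Lagrange conditions for the minimizer read $\sum_{j\neq i}\frac{x_i-x_j}{|x_i-x_j|^2}=\frac{n-1}2x_i$. Summing over $i$ gives the well-known identity $\sum_ix_i=0$. Let
\[
p:=\frac1n\sum_i\sigma_{x_i,r},\qquad U:=Gp .
\]
Then $\int x\,dp=0$, so $U$ has no spherical harmonics of degree $0$ or $1$. By \eqref{circle} and Lemma \ref{l.pot}, we have $\|U\|_{L^2}\lesssim1/n$, with a constant independent of $C_0$. By \eqref{smear} and \eqref{def.eps}, we have $n^2\I(p)\leq\frac{n^2}4-C_0+o(1)$. For $C_0$ large enough it follows that
\begin{equation}\label{dir.1}
\|\nabla U\|_{L^2}^2+3\|U\|_{L^2}^2=2\pi\I(p)+3\|U\|_{L^2}^2\leq\frac\pi2 .
\end{equation}

Let $u\in H^1_0(\Omega)$ be extended by zero. Let $\bar u$ be its average over $\Sp$, and let $u_l$, $U_l$ be the components of degree $l$, with eigenvalue $\nu_l=l(l+1)$. Then
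\[
\int|\nabla u|^2-2\int u^2=S-8\pi\bar u^2,\qquad S:=\sum_{l\geq2}(\nu_l-2)\|u_l\|_{L^2}^2 .
\]
Since $\int u\,dp=0$, testing $-\Delta U=2\pi p-\frac12$ with $u$ gives $-2\pi\bar u=\sum_{l\geq2}\nu_l\int U_lu_l$. We have $\nu^2/(\nu-2)\leq\nu+3$ for $\nu\geq6$. The Cauchy--Schwarz inequality and \eqref{dir.1} therefore yield $4\pi^2\bar u^2\leq\frac\pi2S$, that is, $8\pi\bar u^2\leq S$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.neu}]
Let $v$ be a Neumann eigenfunction for $\lambda^N$ with $\int_\Omega v^2=1$. Let $f$ be its extension by zero, and let $\phi$ be the solution with zero average of $-\Delta\phi=f$ on $\Sp$. The function $\phi$ is harmonic in $H$.

We first remove the flux of $\nabla\phi$ through $\partial H$. Let $\chi_i$ be harmonic in $B_i\setminus\overline{D_i}$, with radial derivative opposite to that of $\phi$ on $\partial D_i$ and zero on $\partial B_i$. This annulus is conformal to $\{t<|z|<1\}$ with $t^2\lesssim nr^2\simeq|H|$. An integration by parts and separation of variables give
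\[
\int_{B_i\setminus D_i}\nabla\phi\cdot\nabla\chi_i=\int_{D_i}|\nabla\phi|^2,\qquad\int_{B_i\setminus D_i}|\nabla\chi_i|^2\leq\frac{1+t^2}{1-t^2}\int_{D_i}|\nabla\phi|^2 .
\]
The field $J:=\nabla\phi+\sum_i\mathbf 1_{B_i\setminus D_i}\nabla\chi_i$ satisfies $\int_\Omega J\cdot\nabla v=\int_\Omega fv=1$. Hence
\begin{equation}\label{neu.1}
\frac1{\lambda^N}\leq\int_\Omega|J|^2\leq\int_{\Sp}|\nabla\phi|^2+(2+C|H|)\int_H|\nabla\phi|^2 .
\end{equation}

We now write $f=u+w$, where $u=\xi\cdot x$ and $w$ contains only degrees $l\geq2$. Accordingly, $\phi=\frac u2+\psi$ with $-\Delta\psi=w$. Let $m:=\|w\|_{L^2(\Omega)}$. Since $w=-u$ in $H$, we have
\[
\|u\|_{L^2}^2=1-m^2-\int_Hu^2,\qquad\|w\|_{L^2}\lesssim m+|H|^{1/2}.
\]
The splitting $w=w\mathbf 1_\Omega-u\mathbf 1_H$ and the embedding $L^{4/3}\subset H^{-1}$ give $\|\nabla\psi\|_{L^2}\leq6^{-1/2}m+C|H|^{3/4}$. Therefore
\[
\int_{\Sp}|\nabla\phi|^2=\tfrac12\|u\|_{L^2}^2+\|\nabla\psi\|_{L^2}^2\leq\frac12-\frac12\int_Hu^2-\frac3{10}m^2+C|H|^{3/2}.
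\]
Moreover $\|\nabla\psi\|_{L^2(H)}\leq|H|^{1/4}\|\nabla\psi\|_{L^4}\lesssim|H|^{1/4}\|w\|_{L^2}$, so that
\[
\int_H|\nabla\phi|^2\leq\frac14\int_H|\nabla u|^2+C\bigl(|H|^{3/4}m+|H|^{1/2}m^2+|H|^{5/4}\bigr).
\]
We insert these bounds into \eqref{neu.1} and absorb the terms containing $m$. Since $|\nabla u|^2=|\xi|^2-u^2$, we get
\begin{equation}\label{neu.2}
\frac1{\lambda^N}\leq\frac12+\frac12\int_H\bigl(|\xi|^2-2(\xi\cdot x)^2\bigr)+C|H|^{5/4}.
\end{equation}
For a spherical harmonic $Y$ of degree $2$ we have $2\pi\sum_iY(x_i)=6\int hY$, where $h$ is the potential with weights $\mathbf 1$. Lemma \ref{l.pot} thus implies $\sum_i(\xi\cdot x_i)^2=(\frac n3+O(1))|\xi|^2$. The integral in \eqref{neu.2} is therefore equal to $|H||\xi|^2(\frac13+O(\frac1n))$. We conclude because $|\xi|^2=\frac3{4\pi}\|u\|_{L^2}^2\leq\frac3{4\pi}$ and $|H|$ is exponentially small.
\end{proof}

\subsection{Estimates for an arbitrary metric}
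In this subsection $(\Omega,\mu)$ is a balanced model of an arbitrary invariant metric. We set
\[
\bar r:=\Bigl(\frac1n\sum_ir_i^2\Bigr)^{1/2},\qquad\Phi(s):=s-1-\log s\geq0 .
\]

\begin{lem}\label{l.even}
We have $2|H|\leq\delta$ and
\begin{equation}\label{H.minus}
\Bigl|\int\phi\,d\mu-2\int\phi\Bigr|\lesssim\sqrt\delta\,\|\phi\|_{H^1}\qquad\text{for every }\phi\in H^1(\Sp).
\end{equation}
If $\delta\leq1$, then
\begin{equation}\label{HS}
\delta\geq4\pi n\bar r^2(1-C\delta).
\end{equation}
\end{lem}

\begin{lem}\label{l.odd}
If $\delta\leq e^{-2n/5}$, there are points $y_i\in\overline{D_i}$ and positive weights $a$ such that
\begin{equation}\label{key}
W(y,a)+\frac n6V(a)+\frac12\sum_ia_i^2\,\Phi\Bigl(\frac{r_i^2}{a_i^2\bar r^2}\Bigr)+n\log\frac{\eps_n}{\bar r}\leq W_n+1 .
\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem \ref{t.area}, upper bound for $A_n$]
We have to show that $\delta\geq4\pi n\eps_n^2(1-C/n)$. This is clear if $\delta>e^{-2n/5}$. Otherwise, \eqref{key} and Lemma \ref{l.weights} give $n\log(\eps_n/\bar r)\leq C$, so that
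\begin{equation}\label{r.lower}
\bar r\geq\eps_n(1-C/n).
\end{equation}
The claim follows from \eqref{HS}. Finally, \eqref{BS} and \eqref{def.eps} give $n\eps_n^2=e^{-n/2+2C_{\log}+o(1)}$, and hence \eqref{rough}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.even}]
The argument for \eqref{H.minus} is the one of \cite{KNPS,KS}. We apply \eqref{even} to $v=(1+\phi)x$. We have $|\nabla v|^2=|\nabla\phi|^2+2(1+\phi)^2$ and, since the model is balanced, $|\int v\,d\mu|^2=|\int\phi x\,d\mu|^2\leq L\int\phi^2d\mu$. Hence
\[
L+2\int\phi\,d\mu\leq\int_\Omega\bigl(|\nabla\phi|^2+2(1+\phi)^2\bigr).
\]
The choice $\phi=0$ gives $2|H|\leq\delta$. Extending the integral to $\Sp$, we obtain
\[
2\Bigl(\int\phi\,d\mu-2\int\phi\Bigr)\leq\delta+\int\bigl(|\nabla\phi|^2+2\phi^2\bigr).
\]
We replace $\phi$ by $s\phi$ and optimize in $s\in\R$ to get \eqref{H.minus}.

We turn to \eqref{HS}. Let $\theta:=|H|/4\pi$, let $w\in H^2(\Sp)$ solve $\Delta w=2(\mathbf 1_H-\theta)$, and set $F:=x+\nabla w:\Sp\to\R^3$. Then
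\[
|F|\geq1,\qquad|\nabla F|^2=|\mathrm{Id}+\nabla^2w|^2+|\nabla w|^2 .
\]
By Bochner's identity, $\int_{\Sp}|\nabla F|^2=8\pi+\int(\Delta w)^2\leq8\pi+4|H|$. In $H$ we have $|\nabla F|^2\geq\frac12(2+\Delta w)^2\geq8(1-\theta)$. It follows that
\[
\int_\Omega|\nabla F|^2\leq8\pi-4|H|+8\theta|H| .
\]
Next, $\int\nabla w=-\int x\,\Delta w=O(|H|)$ and $\|\nabla w\|_{H^1}\lesssim|H|^{1/2}$. By \eqref{H.minus},
\[
\Bigl|\int F\,d\mu\Bigr|=\Bigl|\int\nabla w\,d\mu\Bigr|\lesssim\sqrt{\delta|H|}.
\]
Inequality \eqref{even} for $F$ now gives $L\leq8\pi-4|H|+C\delta|H|$. Since $|H|=2\pi\sum_i(1-\cos r_i)$ and $r_i^2\lesssim\delta$, this implies \eqref{HS}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.odd}]
Let $u\in H^1_0(\Omega)$ solve $-\Delta u=\frac12$ in $\Omega$, and extend it by zero. On $\Sp$ we have $\Delta u=2\pi p-\frac12$, where
\[
2\pi p:=\tfrac12\mathbf 1_H+|\partial_\nu u|\,\mathcal H^1|_{\partial\Omega}.
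\]
Thus $p$ is a probability measure on $\overline H$, and $u=I-Gp$, where $I$ is the average of $u$. Since $u$ vanishes on $\overline H$, we have $I=\I(p)$ and $\int|\nabla u|^2=2\pi I$.

By \eqref{H.minus} applied to $u-I$, the Cauchy--Schwarz inequality and \eqref{odd},
\[
IL-C\sqrt{\delta I}\leq\int u\,d\mu\leq\Bigl(L\int u^2d\mu\Bigr)^{1/2}\leq\sqrt{2\pi IL}.
\]
Since $L=8\pi-\delta$, this gives
\begin{equation}\label{odd.1}
\I(p)\leq\tfrac14+C\sqrt\delta .
\end{equation}

We write $np=\sum_ia_ip_i$, where $p_i$ is a probability measure on $\overline{D_i}$ and $a_i>0$. The orthogonal projection onto the tangent plane at $x_i$ maps $\overline{D_i}$ into a disc of radius $r_i$ and distorts distances by a factor $1+O(r_i^2)$. The logarithmic capacity of a planar disc is its radius, so
\[
\I(p_i)\geq\log\frac1{r_i}+\gamma-Cr_i^2 .
\]
The sum of the mixed terms in $\I(np)$ is the average of $W(\cdot,a)$ with respect to $p_1\otimes\dots\otimes p_n$. It is therefore at least $W(y,a)$ for some $y_i\in\overline{D_i}$. Using \eqref{odd.1}, $\sum_ia_i^2\geq n$ and $r_i^2\lesssim\delta\leq e^{-2n/5}$, we infer that
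\begin{equation}\label{odd.2}
W(y,a)+\sum_ia_i^2\log\frac1{r_i}+\gamma n\leq\frac{n^2}4+1 .
\end{equation}

Let $t_i:=r_i/\bar r$, so that $\sum_it_i^2=n$. We have
\[
a_i^2\log\frac1{r_i}=a_i^2\log\frac1{\bar r}+\frac{a_i^2}2\Phi\Bigl(\frac{t_i^2}{a_i^2}\Bigr)-\frac{t_i^2-a_i^2}2-a_i^2\log a_i .
\]
By Taylor's formula, $s^2\log s\leq(s-1)+(\log n+\frac32)(s-1)^2$ for $0<s\leq n$. Summing over $i$ gives
\[
\sum_ia_i^2\log\frac1{r_i}\geq n\log\frac1{\bar r}+\Bigl(\log\frac1{\bar r}-\log n-1\Bigr)V(a)+\frac12\sum_ia_i^2\,\Phi\Bigl(\frac{t_i^2}{a_i^2}\Bigr).
\]
Since $n\bar r^2\lesssim e^{-2n/5}$, the coefficient of $V(a)$ is at least $n/6$. Inserting this into \eqref{odd.2} and using \eqref{def.eps}, we obtain \eqref{key}.
\end{proof}

\section{Proof of Theorem \ref{t.necks} and Corollary \ref{c.necks}}\label{s.necks}

In this section the constants may depend on $K$.

\begin{proof}[Proof of Theorem \ref{t.necks}]
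By Theorem \ref{t.area} we have $\delta\leq4\pi n\eps_n^2(1+C/n)\lesssim e^{-n/2}$. Together with \eqref{HS} and \eqref{r.lower}, this gives $\bar r=\eps_n(1+O(1/n))$. Let $y$ and $a$ be as in Lemma \ref{l.odd}. Comparing \eqref{key} with Lemma \ref{l.weights}, we find
\begin{equation}\label{necks.1}
W(y,a)\leq W_n+C,\qquad V(a)\lesssim\frac1n,\qquad\sum_ia_i^2\,\Phi\Bigl(\frac{r_i^2}{a_i^2\bar r^2}\Bigr)\lesssim1 .
\end{equation}
In particular, $a_i=1+O(n^{-1/2})$ for every $i$.

The function $\Phi$ tends to infinity at $0$ and at $\infty$, and is comparable to $\log^2$ on compact subsets of $(0,\infty)$. The last bound in \eqref{necks.1} thus gives $\sum_i\log^2(r_i/(a_i\bar r))\lesssim1$. Since $\sum_i\log^2a_i+n\log^2(\bar r/\eps_n)\lesssim1/n$, this proves (c).

Let $h_i$ be the potentials associated with $(y,a)$. Moving $y_i$ to a minimum point of $h_i$ lowers $W(y,a)$ by $2a_i(h_i(y_i)-\min h_i)$. By Lemma \ref{l.weights} and \eqref{necks.1}, this quantity is bounded. Lemma \ref{l.sep} therefore applies and gives (a) for the points $y_i$.

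Let $b:=a-\mathbf 1$. The function $s\mapsto W(y,\mathbf 1+sb)$ is a quadratic polynomial, so
\[
W(y,\mathbf 1)=2W(y,a)-W(y,\mathbf 1+2b)+2\sum_{i\neq j}b_ib_jG(y_i,y_j).
\]
The numbers $1+2b_i$ are weights, and $W(y,\mathbf 1+2b)\geq W_n-C$ by Lemma \ref{l.weights} and \eqref{necks.1}. The last sum is $O(nV(a))=O(1)$ by \eqref{schur}. Hence $W(y,\mathbf 1)\leq W_n+C$, which is (b) for the points $y_i$.

Finally, $d(x_i,y_i)\leq r_i\lesssim e^{-n/4}$. As the points $y_i$ are $cn^{-1/2}$-separated, such a displacement changes $\E$ by $O(n^{5/2}e^{-n/4})$. Both (a) and (b) therefore hold for the points $x_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.necks}]
Theorem \ref{t.necks} applies to the induced metric with $K=0$, and $\delta\lesssim e^{-n/2}$. The components of $X'$ are even first eigenfunctions. They thus lie in the kernel of the quadratic form
\[
Q(v):=\int_\Omega|\nabla v|^2-\int|v|^2d\mu\qquad\text{on }H^1(\Omega).
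\]
Let $\hat X$ be the harmonic extension of $X'|_\Omega$ to the holes. Then $|\hat X|\leq1$. The annuli $T_i:=B(x_i,2r_i)\setminus D_i$ are disjoint and contained in $\overline\Omega$, so $\|\hat X\|_{H^1}\lesssim1$. For $\psi\in C^1(\Sp)$, Lemma \ref{l.even} gives
\[
\int\nabla\hat X\cdot\nabla\psi-2\int\hat X\psi=\int_H\nabla\hat X\cdot\nabla\psi+\int\hat X\psi\,d\mu-2\int\hat X\psi=O\bigl(\sqrt\delta\,\|\psi\|_{C^1}\bigr).
\]
Let $Px$ be the component of degree one of $\hat X$, where $P$ is a bounded $3\times3$ matrix, and let $e:=\hat X-Px$. Since $H^3\subset C^1$, the last display gives $\|e\|_{H^{-1}}\lesssim\sqrt\delta$. By interpolation, $\|e\|_{L^2}^2\lesssim\sqrt\delta$. Applying \eqref{H.minus} to $|e|^2$, we also get $\int|e|^2d\mu\lesssim\sqrt\delta$.

By \eqref{even}, $Q$ is nonnegative on linear functions, and $Q(x)=2|\Omega|-L\leq\delta$. Hence $Q(e)=Q(Px)\lesssim\delta$, and $\int_\Omega|\nabla e|^2\lesssim\sqrt\delta$. We use the trace inequality in the annulus $B(x_i,cn^{-1/2}/2)\setminus D_i$, together with the bound $\log(1/r_i)\lesssim n$ from (c), to obtain
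\begin{equation}\label{trace}
\int|e|^2\,d\sigma_{x_i,r_i}\lesssim n\sqrt\delta .
\end{equation}

Since $X$ is conformal, $|\nabla X|^2\leq2|\nabla X'|^2$. Therefore $\int_{T_i}|\nabla X|^2\lesssim r_i^2+\sqrt\delta\lesssim\sqrt\delta$. The double of $T_i$ in $\Sigma_n$ is a cylinder around $\partial D_i$, with modulus bounded above and below, on which $X$ is a harmonic map. The small energy estimate of \cite{SU} bounds the gradient of such a map, in the interior, by the square root of its energy. The curve $X(\partial D_i)$ thus has length $O(\delta^{1/4})$. Combining this with \eqref{trace}, we get
\[
|X'-Px_i|\lesssim\sqrt n\,\delta^{1/4}\lesssim e^{-n/9}\qquad\text{on }\partial D_i .
\]

On $\partial D_i$ we have $|X'|=1$. The quadratic form $q(x):=|Px|^2-|x|^2$ therefore satisfies $|q(x_i)|\lesssim e^{-n/9}$ for all $i$. By (b), \eqref{Wn} and \eqref{onsager}, the measure $\sigma=\sum_i\sigma_{x_i,n^{-1/2}}$ has $\I(\sigma)\lesssim n$. Consequently
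\[
\Bigl|\frac1n\sum_i\psi(x_i)-\frac1{4\pi}\int\psi\Bigr|\lesssim n^{-1/2}\|\psi\|_{C^1}.
\]
We take $\psi=q^2$ and use that all norms on quadratic forms are equivalent. This gives $|P^TP-\mathrm{Id}|\lesssim e^{-n/9}$, so $P$ is within $O(e^{-n/9})$ of an orthogonal matrix $R$. This proves the first claim. The second follows as in the last step of the proof of Theorem \ref{t.necks}.
\end{proof}

\section{Auxiliary results}\label{s.aux}

The separation argument in the first lemma is classical: see \cite{Dr} for the sphere, and \cite{RS}, where it is attributed to Lieb, for the plane.

\begin{lem}\label{l.sep}
Let $M\geq1$ and $K\geq0$. Assume that the points $x_i$ and the weights $a_i\in[\frac12,M]$ satisfy $h_i(x_i)\leq\min h_i+K$ for every $i$. Then the following hold, with constants depending only on $M$ and $K$.
\begin{itemize}
\item[(i)] There is $\rho\simeq n^{-1/2}$ such that $d(x_i,x_j)\geq4\rho$ for $i\neq j$. Moreover,
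\begin{equation}\label{schur}
\Bigl|\sum_{i\neq j}b_ib_jG(x_i,x_j)\Bigr|\lesssim n\sum_ib_i^2\qquad\text{for every }b\in\R^n .
\end{equation}
\item[(ii)] With $B_i:=B(x_i,\rho)$, we have $|\nabla h_i|\lesssim\sqrt n$ in $B_i$ and $|\nabla h|\lesssim\sqrt n$ outside $\bigcup_iB_i$.
\item[(iii)] The discs $B(x_i,Cn^{-1/2})$ cover $\Sp$.
\end{itemize}
\end{lem}

\begin{lem}\label{l.pot}
If the assumptions of Lemma \ref{l.sep} hold with $K=0$, then
\[
\|h\|_{L^2}\lesssim1,\qquad\sum_i\Bigl(h_i(x_i)+\frac{a_i}2\log n\Bigr)^2\lesssim n .
\]
\end{lem}

Both lemmas apply to the minimizers of $\E$, with $a=\mathbf 1$. Since $W(x,\mathbf 1)=\sum_ih_i(x_i)$, the second one gives
\begin{equation}\label{Wn}
W_n=-\tfrac12n\log n+O(n).
\end{equation}
We also record Onsager's inequality, which is \eqref{smear} with $t=n^{-1/2}$. For all points and weights,
\begin{equation}\label{onsager}
0\leq\I\Bigl(\sum_ia_i\sigma_{x_i,n^{-1/2}}\Bigr)\leq W(x,a)+\bigl(\tfrac12\log n+C\bigr)\bigl(n+V(a)\bigr).
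\end{equation}

The last lemma shows that unequal charges gain at most a constant.

\begin{lem}\label{l.weights}
For all points $x$ and weights $a$, we have $W(x,a)+\frac n{12}V(a)\geq W_n-C$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{l.sep}]
We average $h_i$ over $\partial B(x_i,t)$ with $t=n^{-1/2}$. By \eqref{circle}, for every $j\neq i$,
\[
h_i(x_i)-K\leq\int h_i\,d\sigma_{x_i,t}\leq h_i(x_i)+n\,\omega(t)-\frac12\log_+\frac{\tan(t/2)}{\tan(d(x_i,x_j)/2)}.
\]
Since $n\,\omega(t)\lesssim1$, the points are separated as claimed. The $k$-th nearest neighbour of $x_i$ is then at distance at least $c\sqrt{k/n}$. Hence $\sum_{j\neq i}|G(x_i,x_j)|\lesssim n$, and \eqref{schur} follows from Schur's test.

The function
\[
h_i-h_i(x_i)+K+(n-a_i)\bigl(\omega(4\rho)-\omega(d(\cdot,x_i))\bigr)
\]
is harmonic and nonnegative in $B(x_i,4\rho)$, and its value at the centre is $O(1)$. Harnack's inequality and the interior gradient estimate give $|\nabla h_i|\lesssim\sqrt n$ in $\overline{B_i}$. Hence $|\nabla h|\lesssim\sqrt n$ on $\partial B_i$. Away from the points $x_i$ we have $\Delta h=\frac n2$. For every Killing field $Z$, the derivative $Zh$ is therefore harmonic there, and the maximum principle completes the proof of (ii).

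If $B(z,2s)$ contains none of the points and $s\geq\rho$, then $\partial B(z,s)$ lies outside $\bigcup_iB_i$. By the divergence theorem, $\frac n2|B(z,s)|\lesssim s\sqrt n$. Thus $s\lesssim n^{-1/2}$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.pot}]
Let $\eta_i\lesssim n$ be smooth probability densities, radial about $x_i$, supported in $B_i$ and all with the same profile. We set $\tilde h:=\sum_ia_iG\eta_i$. This function has zero average and satisfies
\begin{equation}\label{pot.0}
\Delta\tilde h=\frac n2-2\pi\sum_ia_i\eta_i .
\end{equation}
By \eqref{circle}, there is a constant $\bar\omega=O(1/n)$ such that
\[
\tilde h=h+n\bar\omega\quad\text{outside }\bigcup_iB_i,\qquad\tilde h=h_i+a_iG\eta_i+(n-a_i)\bar\omega\quad\text{in }B_i .
\]
In $B_i$ we have $G\eta_i=\frac12\log n+O(1)$ and $|\nabla G\eta_i|\lesssim\sqrt n$. Lemma \ref{l.sep}, (ii) thus yields
\begin{equation}\label{pot.1}
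\|\nabla\tilde h\|_{L^\infty}\lesssim\sqrt n,\qquad\|h-\tilde h\|_{L^2}\lesssim1,\qquad\tilde h=h_i(x_i)+\frac{a_i}2\log n+O(1)\ \text{ in }B_i .
\end{equation}
As the discs $B_i$ are disjoint and have area $\simeq1/n$, both claims follow once we show that $\|\tilde h\|_{L^2}\lesssim1$.

We first show that the total force on each cell $B_i$ vanishes, namely that
\begin{equation}\label{force}
\int\eta_i\,Z\cdot\nabla\tilde h=0\qquad\text{for every Killing field }Z.
\end{equation}
The function $Zh_i$ is harmonic in $B_i$ and vanishes at $x_i$, because $x_i$ is a minimum point of $h_i$. By the mean value property, $\int\eta_iZh_i=0$. The term $\int\eta_iZ(G\eta_i)$ vanishes because $G$ is symmetric and invariant under rotations. This proves \eqref{force}.

Let $Y$ be a smooth tangent field, viewed as a map into $\R^3$, and let $\bar Y$ be its average over $B_i$. Since $Y\cdot x=0$, Poincar\'e's inequality shows that the Killing field $Z(x):=(x_i\times\bar Y)\times x$ satisfies
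\[
\int_{B_i}|Y-Z|\lesssim\rho\int_{B_i}\bigl(|\nabla Y|+|Y|\bigr).
\]
We subtract $Z$ from $Y$ using \eqref{force}, bound $\eta_i|\nabla\tilde h|\lesssim n^{3/2}$, and sum over the cells. This gives
\begin{equation}\label{pot.2}
\sum_ia_i\Bigl|\int\eta_i\,Y\cdot\nabla\tilde h\Bigr|\lesssim n\|Y\|_{W^{1,1}}.
\end{equation}
On the other hand, an integration by parts and \eqref{pot.1} give
\begin{equation}\label{pot.3}
\Bigl|\int\Delta\tilde h\;Y\cdot\nabla\tilde h\Bigr|=\Bigl|\int\Bigl(\frac12|\nabla\tilde h|^2\operatorname{div}Y-\nabla Y(\nabla\tilde h,\nabla\tilde h)\Bigr)\Bigr|\lesssim n\|Y\|_{W^{1,1}}.
\end{equation}
Combining \eqref{pot.0}, \eqref{pot.2} and \eqref{pot.3}, and dividing by $n$, we obtain
\[
\Bigl|\int Y\cdot\nabla\tilde h\Bigr|\lesssim\|Y\|_{W^{1,1}}.
\]
We choose $Y=\nabla\psi$, where $\psi$ has zero average and $-\Delta\psi=\tilde h$. Then $\|\tilde h\|_{L^2}^2\lesssim\|\psi\|_{H^2}\lesssim\|\tilde h\|_{L^2}$, as required.
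\end{proof}

\begin{proof}[Proof of Lemma \ref{l.weights}]
The functional $\mathcal J:=W+\frac n{12}V$ is lower semicontinuous on a compact set, so it has a minimizer $(x,a)$. If $a_i>0$, then $x_i$ minimizes $h_i$. If $a_i=0$, we move $x_i$ to a minimum point of $h_i$, which changes neither $\mathcal J$ nor any of the potentials. Since $h_i$ has zero average, $h_i(x_i)\leq0$ for every $i$.

We have $\mathcal J(x,a)\leq W_n$. By \eqref{Wn} and \eqref{onsager}, this implies $V(a)\lesssim1$ and $|\mathcal J(x,a)|\lesssim n\log n$. In particular the weights are bounded. Minimality in $a$ provides $\Lambda\in\R$ such that
\begin{equation}\label{KKT}
h_i(x_i)+\frac n{12}(a_i-1)\geq\Lambda,\qquad\text{with equality if }a_i>0 .
\end{equation}
Multiplying by $a_i$ and summing, we find $n\Lambda=\mathcal J(x,a)$, so that $|\Lambda|\lesssim\log n$. Since $h_i(x_i)\leq0$, it follows that $a_i\geq1-C(\log n)/n\geq\frac12$ for every $i$. Hence equality holds in \eqref{KKT}, and Lemmas \ref{l.sep} and \ref{l.pot} apply.

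Let $b:=a-\mathbf 1$, so that $\sum_ib_i=0$. Multiplying \eqref{KKT} by $b_i$ and summing gives
\begin{equation}\label{w.1}
\sum_ib_ih_i(x_i)=-\frac n{12}V(a).
\end{equation}
Since $\sum_ib_ia_i=V(a)$, we deduce from Lemma \ref{l.pot} that
\[
\Bigl(\frac n{12}-\frac12\log n\Bigr)V(a)=-\sum_ib_i\Bigl(h_i(x_i)+\frac{a_i}2\log n\Bigr)\lesssim\sqrt{nV(a)}.
\]
Thus $V(a)\lesssim1/n$. By \eqref{w.1} and \eqref{schur}, we conclude that
\[
W_n\leq W(x,\mathbf 1)=W(x,a)-2\sum_ib_ih_i(x_i)+\sum_{i\neq j}b_ib_jG(x_i,x_j)\leq\mathcal J(x,a)+C .\qedhere
\]
\end{proof}

\end{document}
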